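\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[a4paper]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\Q{\mathbb{Q}}
\def\L{\mathbb{L}}
\def\Ll{\widehat{\mathbb L}}
\def\cG{\mathcal{G}}
\def\cO{\mathcal{O}}
\def\fL{\mathfrak{L}}
\def\te{\mathtt{e}}
\def\ad{\mathrm{ad}}

\title{Symmetric Lie models of a triangle via barycentres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Buijs, F\'elix, Murillo and Tanr\'e have shown that the Lie model of a circuit
contains a Maurer--Cartan element fixed by all the symmetries of the circuit,
and have deduced from it a $\Sigma_3$-symmetric Lie model of the triangle.
We give a short proof of both results. The fixed element is the only point
from which the paths to the vertices, suitably normalized, add up to zero,
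and its invariance follows from this uniqueness. The argument extends to
every finite connected graph.
\end{abstract}

\maketitle

\section*{Introduction}

Quillen \cite{Q} described simply connected rational homotopy types by
differential graded Lie algebras. Starting from the model of the interval of
Lawrence and Sullivan \cite{LS}, Buijs, F\'elix, Murillo and Tanr\'e
\cite{BFMT2} attached to any finite simplicial complex a complete differential
graded Lie algebra with one generator for each simplex. In these models,
Maurer--Cartan elements behave as points and gauge transformations as paths.
The usual model of the triangle has its $2$-cell attached at one vertex, and
this choice hides the action of the symmetric group $\Sigma_3$.

\medskip
The symmetry is restored in \cite[Theorem 3.2]{BFMT} by moving the base point
to an invariant Maurer--Cartan element. The main work is to find this element,
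and it is done in \cite[Theorem 2.4]{BFMT} for a circuit with any number of
vertices. That proof first reaches a point fixed by the rotations through a
sequence of corrections, which relies on a lemma about cyclic invariance in
free Lie algebras and on the classification of gauge classes \cite{BFMT3}.
A second construction then deals with the reflections. Independently,
Griniasty and Lawrence \cite{GL} obtained an invariant point as the limit of
nested triangles of midpoints, with convergence proved by eigenvalue estimates.
The symmetric averages of Lawrence and Siboni \cite{LSi} are also limits of
iterated means.

\medskip
Here we define the point as in affine geometry. In Section~\ref{sec:circuit} we
show that two points $a,b$ in the gauge class of the vertices are joined by
exactly one path $p(a,b)$ whose linear coefficients have sum zero. This path
takes the place of the vector $\overrightarrow{ab}$. The equation
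$$p(\Omega,v_1)+\dots+p(\Omega,v_k)=0$$
is triangular with respect to the bracket length, so it has exactly one
solution. Every symmetry preserves the equation, and therefore fixes the
solution. The model of the triangle follows in Section~\ref{sec:triangle}.
Apart from the Baker--Campbell--Hausdorff formula and the existence of the
Lawrence--Sullivan interval, everything that we use is proved below.

\medskip
Several ingredients come from earlier work. The equation above is that of the
barycentre in a Lie group, due to Buser and Karcher \cite[\S8.1]{BK}. It is
solved by recursion on the bracket length, in free nilpotent groups, in
\cite{CD}. Lemma~\ref{lem:loop} is a variant of \cite[Lemma 2.2]{BFMT}. Between
two vertices of a triangle, our paths $p(a,b)$ are the flattened edges of
\cite{GL}. The change of base point of the $2$-cell is that of
\cite{GGL,BFMT,GL}. Our contribution is to define $p(a,b)$ on the whole gauge
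class and to characterize the invariant point by the barycentre equation.

\medskip
Section~\ref{sec:graph}, which is not needed for the triangle, applies the same
argument to the problem on finite graphs posed at the end of \cite{BFMT}.
Symmetric models are also treated in Chapter~6 of the monograph \cite{book},
which we have not been able to consult, and we claim no priority for the
statement of Theorem~\ref{thm:graph}.

\medskip
Vector spaces are graded and rational. We write $\Ll(V)$ for the free Lie
algebra $\L(V)$ completed with respect to the bracket length, and $y^{(n)}$ for
the component of length $n$ of an element $y$. A \emph{cdgl} is such an algebra
with a continuous differential $d$ of degree $-1$. The part of $d$ that
preserves the length is denoted by $d_1$. Results of \cite{BFMT} are numbered as
in the arXiv version.

\section{Background}\label{sec:back}

Let $(L,d)$ be a cdgl. The Baker--Campbell--Hausdorff product
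$x*y=\log(e^xe^y)$ makes $L_0$ a group, with unit $0$ and inverse $-x$. The
difference $x*y-x-y$ is a series of iterated brackets of $x$ and $y$, and
$$e^{\ad_{x*y}}=e^{\ad_x}e^{\ad_y},\qquad e^{\ad_x}(y)=x*y*(-x).$$

An element $a\in L_{-1}$ is a \emph{Maurer--Cartan element}, or MC-element, if
$da+\frac12[a,a]=0$. We then set $d_a=d+\ad_a$, so that $d_a^2=d^2=0$. The
\emph{gauge action} of $x\in L_0$ on $a$ is
\begin{equation}\label{eq:gauge}
x\,\cG\, a=a-\frac{e^{\ad_x}-1}{\ad_x}(d_ax).
\end{equation}
We call $x$ a \emph{path from $a$ to $b$} if $x\,\cG\, b=a$, and a \emph{loop
at $a$} if $x\,\cG\, a=a$. The following facts are classical.
\begin{enumerate}[(P1)]
\item If $x$ is a path from $a$ to $b$ and $y$ is a path from $b$ to $c$, then
$x*y$ is a path from $a$ to $c$, and $-x$ is a path from $b$ to $a$.
\item If $x$ is a path from $a$ to $b$, then $d_a\,e^{\ad_x}=e^{\ad_x}d_b$.
\item An element $z\in L_0$ is a loop at $a$ if and only if $d_az=0$. In
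particular, the loops at $a$ form a vector space.
\end{enumerate}
To check them, adjoin to $L$ an element $\delta$ of degree $-1$ with
$[\delta,\delta]=0$ and $[\delta,y]=dy$. The MC-equation becomes
$[\delta+a,\delta+a]=0$, we have $d_a=\ad_{\delta+a}$, and \eqref{eq:gauge}
reads $\delta+x\,\cG\, a=e^{\ad_x}(\delta+a)$. As $x\mapsto e^{\ad_x}$ is an
action by Lie automorphisms, $\cG$ is an action on the MC-elements and (P1), (P2)
hold. Property (P3) holds because the operator $(e^{\ad_x}-1)/\ad_x$ is
invertible.

\medskip
The \emph{Lawrence--Sullivan interval} \cite{LS} is the cdgl $(\Ll(a,b,x),d)$ in
which $a$ and $b$ are MC-elements and $x$ is a path from $a$ to $b$. By
\eqref{eq:gauge}, these conditions determine $d$, and $d_1x=b-a$.

The \emph{Lie model} $\fL(\Gamma)$ of a finite graph $\Gamma$ is a union of such
intervals. It has a generator of degree $-1$ for each vertex, which is an
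MC-element, and a generator of degree $0$ for each edge, which is a path between
its ends. Reversing an edge replaces $x$ by $-x$, in agreement with (P1). Hence
the automorphisms of $\Gamma$ act on the cdgl $\fL(\Gamma)$, and they send paths
to paths. If $X$ is the vector space spanned by the edges, then
$\fL(\Gamma)_0=\Ll(X)$.

\section{Barycentre of a circuit}\label{sec:circuit}

Let $\Gamma$ be a circuit with vertices $v_1,\dots,v_k$ and edges $x_i$ from
$v_i$ to $v_{i+1}$, the indices being taken modulo $k$. Its automorphism group
$G$ is generated by the rotation $\sigma$ and the reflection $\tau$:
$$\sigma v_i=v_{i+1},\qquad \sigma x_i=x_{i+1},\qquad
\tau v_i=v_{2-i},\qquad \tau x_i=-x_{1-i}.$$
Let $\varepsilon\colon G\to\{\pm1\}$ be the character with
$\varepsilon(\sigma)=1$ and $\varepsilon(\tau)=-1$. The gauge class $\cO$ of
$v_1$ contains all the vertices, so it is stable under $G$.

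Let $\ell\colon\Ll(X)\to\Q$ be the linear form that sends each $x_i$ to $1$ and
vanishes in lengths $\geq2$. It satisfies
$$\ell(x*y)=\ell(x)+\ell(y),\qquad \ell(gx)=\varepsilon(g)\,\ell(x)
\quad(g\in G).$$
The element $\omega=x_1*\dots*x_k$ is a loop at $v_1$, and $\ell(\omega)=k$.

\begin{lemma}\label{lem:loop}
If $z$ is a loop at an MC-element $a$ and $\ell(z)=0$, then $z=0$.
\end{lemma}

\begin{proof}
Otherwise, let $u=z^{(n)}$ be the first nonzero component of $z$, viewed in
$X^{\otimes n}$. As $d_az=0$ and $d_a-d_1$ raises the length, we have $d_1u=0$.
Now $d_1u$ is the sum of $n$ terms, obtained by applying $d_1$ to one tensor
factor at a time. The $j$-th term consists of words with a vertex in position
$j$, so each term vanishes separately. Thus
\begin{equation}\label{eq:Z}
u\in Z^{\otimes n},\qquad\text{where } Z=\ker(d_1|_X).
\end{equation}
For a circuit, $Z$ is spanned by $s=x_1+\dots+x_k$. Hence $u=c\,s^{\otimes n}$
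with $c\neq0$, and the coefficients of the words of $u$ add up to $ck^n\neq0$.
But this sum is zero: for $n=1$ it is $\ell(z)$, and for $n\geq2$ the element
$u$ is a sum of commutators.
\end{proof}

\begin{lemma}\label{lem:path}
For $a,b\in\cO$, there is exactly one path $p(a,b)$ from $a$ to $b$ on which
$\ell$ vanishes. For $a,b,c\in\cO$ and $g\in G$, we have
$$p(a,c)=p(a,b)*p(b,c),\qquad g\,p(a,b)=p(ga,gb).$$
\end{lemma}

\begin{proof}
Take a path $x$ from $a$ to $v_1$ and a path $y$ from $v_1$ to $b$. For every
$\lambda\in\Q$, the element $x*(\lambda\omega)*y$ is a path from $a$ to $b$, and
$\ell$ vanishes on it for $\lambda=-(\ell(x)+\ell(y))/k$. If $p$ and $q$ are two
paths from $a$ to $b$ in $\ker\ell$, then $p*(-q)$ is a loop in $\ker\ell$, so
$p=q$ by Lemma~\ref{lem:loop}. Both formulas follow from this uniqueness.
\end{proof}

\begin{theorem}\label{thm:circuit}
There is exactly one MC-element $\Omega\in\cO$ such that
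\begin{equation}\label{eq:bary}
\sum_{i=1}^k p(\Omega,v_i)=0.
\end{equation}
It is fixed by every automorphism of $\Gamma$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:path}, the map $\Omega\mapsto\beta=p(\Omega,v_1)$ is a
bijection from $\cO$ to $\ker\ell$, with inverse $\beta\mapsto\beta\,\cG\,v_1$.
With $p_i=p(v_1,v_i)$, equation \eqref{eq:bary} becomes
$$\sum_{i=1}^k\beta*p_i=0.$$
Its component of length $n$ has the form $k\beta^{(n)}+R_n=0$, where $R_n$
depends only on the $p_i$ and on $\beta^{(1)},\dots,\beta^{(n-1)}$. So there is
exactly one solution $\beta\in\Ll(X)$. Applying $\ell$ to the equation gives
$k\,\ell(\beta)=0$, so this solution lies in $\ker\ell$. This proves the first
assertion.

Any $g\in G$ permutes the vertices, hence
$$\sum_i p(g\Omega,v_i)=\sum_i p(g\Omega,gv_i)=g\sum_i p(\Omega,v_i)=0.$$
By uniqueness, $g\Omega=\Omega$.
\end{proof}

Formula \eqref{eq:gauge} gives $\Omega^{(1)}=v_i-d_1p(\Omega,v_i)^{(1)}$ for each
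$i$. Summing over $i$, we see that the linear part of $\Omega$ is the ordinary
barycentre $\frac1k(v_1+\dots+v_k)$. In particular, $\Omega\neq0$.

\section{Symmetric model of the triangle}\label{sec:triangle}

Let now $k=3$, so that $G=\Sigma_3$ and $\varepsilon$ is the signature. The Lie
model of the triangle is
$$\fL_2=(\Ll(v_1,v_2,v_3,x_1,x_2,x_3,\te),d),\qquad |\te|=1,$$
where $d$ extends the differential of $\fL(\Gamma)$ by
$d\te=-[v_1,\te]+\omega$, that is, $d_{v_1}\te=\omega$.\footnote{The bracket is
printed with the opposite sign in \cite[Proposition 3.1]{BFMT}, but the proofs
there use $d_{v_1}\te=\omega$.} We have $d^2\te=d_{v_1}^2\te=d_{v_1}\omega=0$
by (P3).

\begin{theorem}\label{thm:triangle}
Let $\Omega$ be any $\Sigma_3$-invariant MC-element in $\cO$, for instance that
of Theorem~\ref{thm:circuit}, and let $\beta$ be any path from $\Omega$ to $v_1$.
Then the action of $\Sigma_3$ on $\fL(\Gamma)$ extends to an action on the cdgl
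$\fL_2$, and $\fL_2=(\fL(\Gamma)\,\widehat{\amalg}\,\L(\te'),d)$ for a generator
$\te'$ such that
\begin{enumerate}[(i)]
\item $d\te'=-[\Omega,\te']+\beta*x_1*x_2*x_3*(-\beta)$,
\item $\sigma\te'=\te'$ and $\tau\te'=-\te'$.
\end{enumerate}
\end{theorem}

\begin{proof}
Set $\te'=e^{\ad_\beta}(\te)$ and
$\omega'=e^{\ad_\beta}(\omega)=\beta*\omega*(-\beta)$. The linear part of $\te'$
is $\te$, so $\te'$ can replace $\te$ as a free generator. Property (P2) gives
$d_\Omega\te'=e^{\ad_\beta}(d_{v_1}\te)=\omega'$, which is (i).

Let $g\in\Sigma_3$. The element $\omega'$ is a loop at $\Omega$, and so is
$g\omega'$, since $g\Omega=\Omega$. Thus $g\omega'-\varepsilon(g)\omega'$ is a
loop at $\Omega$ on which $\ell$ vanishes. By Lemma~\ref{lem:loop},
$g\omega'=\varepsilon(g)\omega'$. Extend the action to the Lie algebra $\fL_2$ by
$g\te'=\varepsilon(g)\te'$. Then (ii) holds, and the action commutes with $d$
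because
$$g(d\te')=\varepsilon(g)\bigl(-[\Omega,\te']+\omega'\bigr)=d(g\te').\qedhere$$
\end{proof}

Nothing in this proof depends on the value of $k$, so it also gives a model of
the $k$-gon with dihedral symmetry.

\begin{remark}
The condition $\Omega\in\cO$ is not written in \cite[Theorem 3.2]{BFMT}, but the
proof given there begins by choosing a path from $\Omega$ to $v_1$. The
condition is in fact forced by (i), so Theorem~\ref{thm:triangle} covers every
$\Omega$ for which the conclusion can hold.

Indeed, suppose that (i) holds for some MC-element $\Omega\in\fL(\Gamma)$ and
some $\beta$, and put $b=(-\beta)\,\cG\,\Omega$. From $d_\Omega^2\te'=0$ and (P2)
we get $d_b\omega=0$. As $d_{v_1}\omega=0$, it follows that $[b-v_1,\omega]=0$.
If $b\neq v_1$, the first nonzero component $u$ of $b-v_1$ then satisfies $su=us$
in the tensor algebra. Each word of $u$ contains exactly one vertex. If $m$ is
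the largest position of this vertex among the words of $u$, then $su$ has a word
with a vertex in position $m+1$ and $us$ has none. This contradiction shows that
$b=v_1$, that is, $\beta$ is a path from $\Omega$ to $v_1$.
\end{remark}

\section{Barycentre of a finite graph}\label{sec:graph}

The paper \cite{BFMT} closes by asking whether the model of an arbitrary finite
graph has an invariant MC-element. Since $0$ is always one, we look for it in
the gauge class of a vertex.

\begin{theorem}\label{thm:graph}
Let $\Gamma$ be a finite connected graph. The gauge class $\cO$ of its vertices
contains an MC-element fixed by all the automorphisms of $\Gamma$.
\end{theorem}

\begin{proof}
Let $v_1,\dots,v_k$ be the vertices and $Z=\ker(d_1|_X)$. Give $X$ the inner
product for which the edges are orthonormal. The orthogonal projection $X\to Z$
commutes with the automorphisms of $\Gamma$, and so does its extension to a Lie
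morphism $\pi\colon\Ll(X)\to\Ll(Z)$. We repeat Section~\ref{sec:circuit} with
$\pi$ in place of $\ell$.

The proof of \eqref{eq:Z} holds for any graph, and $\pi$ is the identity on
$Z^{\otimes n}$. So a loop in $\ker\pi$ is zero, which is the analogue of
Lemma~\ref{lem:loop}.

Closed edge paths based at $v_1$ provide loops $z_1,\dots,z_r$ whose linear parts
form a basis of $Z$. The $\pi(z_j)$ have the same linear parts, so each element
of $\Ll(Z)$ is a Lie series in the $\pi(z_j)$. By (P3), the same series in the
$z_j$ is a loop at $v_1$. Hence $\pi$ maps the loops at $v_1$ onto $\Ll(Z)$. In
the proof of Lemma~\ref{lem:path}, we may therefore replace $\lambda\omega$ by a
loop $z$ with $\pi(z)=\pi((-x)*(-y))$. This gives a unique path
$p(a,b)\in\ker\pi$ between any two points of $\cO$, with the same two formulas.

The proof of Theorem~\ref{thm:circuit} now applies unchanged, because
$\pi(\beta*p_i)=\pi(\beta)$.
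\end{proof}

If $\Gamma$ is not connected, the gauge class of a vertex contains an invariant
element exactly when the component of this vertex is stable under all the
automorphisms. The condition is sufficient by Theorem~\ref{thm:graph}, applied
to that component. It is necessary because, by \eqref{eq:gauge}, gauge
equivalent elements have linear parts with the same class in $H_0(\Gamma;\Q)$.

\end{document}
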